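\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}

\title{A short proof of the heavy-traffic limit\\ for $k$-limited polling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two queues with Poisson arrivals and exponential service times share a server, who completes at most $k_i$ services per visit to queue $i$ and switches instantaneously. Boon and Winands found by singular perturbation that, when only one queue approaches saturation, its scaled length becomes exponential, the other queue behaves as a vacation system, and the two are asymptotically independent. We give a short, self-contained proof of this theorem. The Pollaczek--Khinchine formula supplies the exponential law, the balance equations determine the rest of the limit up to a constant factor, and a count of unused service slots shows that no probability mass is lost. The proof needs no series expansion, moment bound or Lyapunov function, and the vacation system is never solved.
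\end{abstract}

\section{Introduction}\label{sect:introduction}

The subject of this paper is a single server who alternates between two queues under the $k$-limited rule: he leaves queue $i$ after $k_i$ services, or earlier if it runs empty. The rule is a common way of sharing a communication channel or a machine without letting one class of customers monopolise it. We are concerned with the stationary queue lengths when the total load tends to one and only the second queue grows without bound.

Much of polling theory rests on the branching property described by Resing \cite{resing}, which limited service lacks. Heavy-traffic limits for branching-type disciplines were obtained by Coffman, Puhalskii and Reiman \cite{coffman} and by Van der Mei \cite{mei}, among others. Lee \cite{lee} treated one exhaustive and one $k$-limited queue, starting from an exact stationary analysis. The theorem for two $k$-limited queues is due to Boon and Winands \cite{bw}, who later applied their method to systems with switch-over times \cite{bw2}. They postulate an expansion of the stationary probabilities in powers of the distance to instability, and follow it through three orders. This requires the generating functions of a vacation system and of its first-order correction, and ends in a differential equation for the limiting density. The remainder terms are not estimated.

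Limits of a similar shape have been established in other models by applying the stationary equations to exponential test functions; see Braverman, Dai and Miyazawa \cite{bdm} and Hurtado-Lange and Maguluri \cite{hm}. Asymptotic independence is obtained by Dai, Glynn and Xu \cite{dgx} for Jackson-type networks with the help of uniform moment bounds. Curtis, Grosof and Iravani \cite{cgi} obtain it for a queue driven by a countable phase process, under tail conditions on a generalised inverse of the phase generator. Their phase process evolves autonomously. That is not so for the stable queue here, which speeds up whenever the other queue is empty.

Our contribution is an elementary proof of the full theorem of \cite{bw}, including the variant in which both arrival rates vary. The main obstacle is to show that the first queue stays tight while the second explodes. We overcome it by counting the service slots that the first queue leaves unused. In the limit, it leaves at least as many unused as the vacation system does. But slots go unused only when the queue holds at most one customer, so any escape of mass to infinity would make their number too small.

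Several ingredients are borrowed. Boon and Winands already explain the exponential law heuristically through the $M/G/1$ workload \cite[Section~4]{bw}, and our test functions are of the kind used in \cite{bdm,hm}. Passing to the limit in the balance equations corresponds to the lowest-order step of \cite{bw}. The slot count is the classical mean cycle time argument, and its vacation half is equivalent to \cite[Equation~(A.7)]{bw}. The step that appears to be new is the comparison of the two counts to obtain tightness. No result of these papers is assumed.

Section~\ref{sect:model} fixes the model and the limiting regime. Section~\ref{sect:analysis} contains the whole proof and ends with the theorem. Section~\ref{sect:conclusions} discusses the scope of the argument.

\section{Model description and notation}\label{sect:model}

For $i=1,2$, queue $Q_i$ has Poisson arrivals of rate $\lambda_i>0$ and exponential service times of rate $\mu_i$, all independent. The server visits the queues in turn and switches in zero time. A visit to $Q_i$ ends when $k_i$ services have been completed or $Q_i$ is empty. In an empty system the server waits, and the next customer starts a new visit to his own queue. Put
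\[
\rho_i=\lambda_i/\mu_i,\qquad \delta=1-\rho_1-\rho_2>0,\qquad K=k_1+k_2 .
\]

Following Blanc \cite{blanc}, we use the Markov chain $(N_1,N_2,H)$. Here $N_i$ is the number of customers at $Q_i$, including any in service. We have $H=j$ during the $j$-th service of a visit to $Q_1$, and $H=k_1+j$ during the $j$-th service of a visit to $Q_2$. When the system is empty we set $H=K$. The busy periods are those of an $M/G/1$ queue with load $1-\delta$, so the chain is positive recurrent. Its generator is denoted by $A$, and $\P$ and $\E$ refer to its stationary distribution.

\paragraph{The limiting regime.} We fix $\mu_i$ and $k_i$, and let $\delta\downarrow0$ with $\lambda_i\to\lambda_i^*>0$. Thus $\lambda_2^*=\mu_2(1-\lambda_1^*/\mu_1)$. We assume that $\lambda_1^*/k_1<\lambda_2^*/k_2$, that is,
\begin{equation}\label{Delta}
\Delta:=\frac{k_1}{k_2}\lambda_2^*-\lambda_1^*>0 .
\end{equation}
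The main result of \cite{bw} concerns $\lambda_1=\lambda_1^*$ and $\lambda_2=\mu_2(1-\rho_1-\delta)$. Its hypothesis $\lambda_1/k_1<\lambda_2/k_2$ implies \eqref{Delta}, because $\lambda_2<\lambda_2^*$. The general regime is that of \cite[Remark~3.2]{bw}.

\paragraph{The vacation system.} This is a single queue with Poisson arrivals of rate $\lambda_1^*$ and exponential service times of rate $\mu_1$. After $k_1$ services, or when the queue is empty, the server takes a vacation of $k_2$ exponential phases of rate $\mu_2$. If he returns to an empty queue, he takes another vacation. The state is $(n,h)$, where $n$ is the queue length, $h=j$ during the $j$-th service of a visit, and $h=k_1+j$ during the $j$-th vacation phase. This is an irreducible Markov chain on
\[
S=\{(n,h): n\ge0,\ 1\le h\le K,\ \text{and } n\ge1 \text{ if } h\le k_1\}.
\]
We write $G$ for its generator. Its stability is not assumed, and will come out of the proof.

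The pair $Y=(N_1,H)$ also takes values in $S$. If $N_2\ge2$, then $Q_2$ is still nonempty after the next event, and a service at $Q_2$ acts on $Y$ exactly as a vacation phase does. Hence:
\begin{equation}\label{same}
\text{if $N_2\ge2$, then $Y$ jumps at the rates given by $G$, with $\lambda_1$ in place of $\lambda_1^*$.}
\end{equation}

\paragraph{Standard facts.} Besides the continuity theorem for Laplace transforms \cite[Section~XIII.1]{feller}, we use three textbook facts about irreducible Markov chains with bounded transition rates (see, e.g., \cite{asmussen}).
\begin{itemize}
\item[F1.] In stationarity, the generator applied to a bounded function has mean zero.
\item[F2.] If the balance equations have a nonzero, nonnegative, summable solution, then the chain is positive recurrent and that solution is a multiple of the unique stationary distribution.
\item[F3.] In a positive recurrent chain, the long-run number of events of a given type per unit time equals the stationary mean of their rate.
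\end{itemize}

\section{Analysis}\label{sect:analysis}

We first compute the workload transform, then pass to the limit in the balance equations, and then show that $Q_1$ loses no mass. The theorem follows by combining these steps.

\subsection{The total workload}

The following identity is the Pollaczek--Khinchine formula for the workload, expressed in the queue lengths.

\begin{proposition}\label{prop:pk}
For $t>0$ and $z_i=\mu_i/(\mu_i+t)$,
\begin{equation}\label{pk}
\E\big[z_1^{N_1}z_2^{N_2}\big]=\frac{\delta}{\delta+t\sum_{i=1}^2\rho_i/(\mu_i+t)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $f=z_1^{N_1}z_2^{N_2}$. Arrivals at $Q_i$ contribute $\lambda_i(z_i-1)f=-t\lambda_if/(\mu_i+t)$ to $Af$. A service in progress contributes $\mu_i(z_i^{-1}-1)f=tf$, whichever queue it is at. There is such a service unless the system is empty, in which case $f=1$. So F1 gives
\[
\Big(1-\sum_{i=1}^2\frac{\lambda_i}{\mu_i+t}\Big)\E[f]=\P[N_1=N_2=0].
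\]
Letting $t\downarrow0$ shows that the right-hand side equals $\delta$. Now use $\lambda_i/(\mu_i+t)=\rho_i-t\rho_i/(\mu_i+t)$.
\end{proof}

We use \eqref{pk} twice. For $t=1$ its right-hand side tends to zero as $\delta\downarrow0$, so
\begin{equation}\label{small}
\P[N_1=n_1,\,N_2=n_2]\to0\qquad\text{for all fixed } n_1,n_2 .
\end{equation}
Next, fix $s>0$ and take $t=\mu_2(\e^{s\delta}-1)$. Then $z_2=\e^{-s\delta}$, $z_1\to1$ and $t/\delta\to s\mu_2$, so
\begin{equation}\label{eta}
\E\big[z_1^{N_1}\e^{-s\delta N_2}\big]\to\frac{\eta}{\eta+s},
\qquad\text{where}\quad
\frac1\eta=1-\frac{\lambda_1^*}{\mu_1}+\mu_2\frac{\lambda_1^*}{\mu_1^2}.
\end{equation}

\subsection{Balance equations}

For fixed $s\ge0$, define
\[
m_\delta(y)=\E\big[\e^{-s\delta N_2};\,Y=y\big],\qquad y\in S .
\]
By diagonal selection, every sequence $\delta\downarrow0$ has a subsequence along which $m_\delta(y)$ converges for all $y$. We call the resulting function $m$ a \emph{limit point}. It is nonnegative, and $\sum_y m(y)\le1$ by Fatou's lemma.

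\begin{proposition}\label{prop:balance}
For every $s\ge0$, every limit point $m$ satisfies $mG=0$.
\end{proposition}

\begin{proof}
Fix $y=(n,h)$ and let $f=\e^{-s\delta N_2}\mathbf 1\{Y=y\}$. We compare $Af$ with $\e^{-s\delta N_2}G(Y,y)$. Both are bounded uniformly in $\delta$, and both vanish if $N_1>n+1$. If $N_2\ge2$, their difference is uniformly $O(s\delta+|\lambda_1-\lambda_1^*|)$, by \eqref{same} and because one jump changes $\e^{-s\delta N_2}$ by at most $s\delta$. The remaining event $\{N_1\le n+1,\,N_2\le1\}$ has vanishing probability by \eqref{small}. Therefore
\[
0=\E[Af]=\sum_{y'\in S}m_\delta(y')G(y',y)+o(1).
\]
Only finitely many $G(y',y)$ are nonzero, so we may pass to the limit.
\end{proof}

\subsection{Counting unused service slots}

Each visit to $Q_1$ offers $k_1$ service slots, and a visit with $j$ services leaves $k_1-j$ of them unused. The following finitely supported function on $S$ will measure the rate at which this happens:
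\[
r(1,h)=\mu_1(k_1-h)\quad(1\le h\le k_1),\qquad r(0,K)=\mu_2k_1,\qquad r=0\ \text{ elsewhere}.
\]

\begin{proposition}\label{prop:count}
(i) In the polling system, $\E[r(Y)]\ge k_1\lambda_2/k_2-\lambda_1$.

(ii) If the vacation system has a stationary distribution $\pi$, then $\sum_y\pi(y)r(y)=\Delta$.
\end{proposition}

\begin{proof}
(i) Divide the server's route into cycles, each consisting of a visit to $Q_1$ and then a visit to $Q_2$. Either visit may contain no services. When the system empties, the current cycle ends, and the next one begins with the next arrival. Let $\gamma$ be the long-run number of cycles per unit time, and $u$ that of unused slots at $Q_1$. Since the system is stable, services at $Q_i$ are completed at long-run rate $\lambda_i$. Hence
\[
\lambda_1+u=k_1\gamma,\qquad \lambda_2\le k_2\gamma,
\]
and so $u\ge k_1\lambda_2/k_2-\lambda_1$. Slots are left unused only at the following events.
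\begin{itemize}
\item[(a)] A service ends while $Y=(1,h)$ with $h\le k_1$. This has rate $\mu_1$ and leaves $k_1-h$ slots unused.
\item[(b)] A service ends while $Y=(0,K)$ and $N_2\ge2$. This has rate $\mu_2$, and the new cycle leaves all $k_1$ slots unused.
\item[(c)] A customer arrives at $Q_2$ while the system is empty, so that $Y=(0,K)$ and $N_2=0$. This has rate $\lambda_2<\mu_2$, and the new cycle again leaves all $k_1$ slots unused.
\end{itemize}
In every state, unused slots thus accrue at rate at most $r(Y)$. By F3, $u\le\E[r(Y)]$.

(ii) Now a cycle is a visit, possibly without services, followed by one vacation. As before, $\lambda_1^*+u=k_1\gamma$. Slots are left unused at events of type (a) and when a vacation ends in state $(0,K)$, so $u=\sum_y\pi(y)r(y)$. The server is serving during a fraction $\lambda_1^*/\mu_1$ of the time, so vacation phases end at long-run rate $\mu_2(1-\lambda_1^*/\mu_1)=\lambda_2^*$. Every cycle has exactly $k_2$ phases. Hence $\lambda_2^*=k_2\gamma$ and $u=\Delta$.
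\end{proof}

\begin{proposition}\label{prop:stable}
The vacation system has a unique stationary distribution $\pi$, and $\P[Y=y]\to\pi(y)$ for every $y\in S$.
\end{proposition}

\begin{proof}
Let $m$ be a limit point for $s=0$. As $r$ has finite support, Proposition~\ref{prop:count}(i) gives
\[
\sum_y m(y)r(y)\ge\Delta>0 .
\]
In particular $m\ne0$. By Proposition~\ref{prop:balance} and F2, $\pi$ exists and is unique, and $m=c\pi$ with $c\le1$. By Proposition~\ref{prop:count}(ii), the displayed inequality reads $c\Delta\ge\Delta$. So $c=1$, and $\pi$ is the only limit point.
\end{proof}

\subsection{Main result}

Let $\mathcal L(n_1)=\sum_{(n,h)\in S:\,n\le n_1}\pi(n,h)$ be the stationary distribution function of the queue length in the vacation system.

\begin{theorem}[Boon and Winands \cite{bw}]\label{thm:main}
Let $\delta\downarrow0$ and $\lambda_i\to\lambda_i^*>0$, with $\lambda_1^*/k_1<\lambda_2^*/k_2$. Then, for all integers $n_1\ge0$ and all $\xi\ge0$,
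\[
\lim_{\delta\downarrow0}\P[N_1\le n_1,\ \delta N_2\le\xi]=\mathcal L(n_1)\big(1-\e^{-\eta\xi}\big),
\]
where $\eta$ is given by \eqref{eta}.
\end{theorem}

\begin{proof}
Fix $s>0$ and let $m$ be a limit point. By Proposition~\ref{prop:balance} and F2, $m=c\pi$ for some $c\ge0$. With $z_1$ as in \eqref{eta}, we have for every integer $M\geq0$
\[
0\le\E\big[z_1^{N_1}\e^{-s\delta N_2}\big]-\sum_{(n,h)\in S:\,n\le M}z_1^n\,m_\delta(n,h)\le\P[N_1>M].
\]
Take the limit along the subsequence defining $m$. By \eqref{eta} and Proposition~\ref{prop:stable},
\[
0\le\frac{\eta}{\eta+s}-c\,\mathcal L(M)\le1-\mathcal L(M).
\]
Letting $M\to\infty$ gives $c=\eta/(\eta+s)$. The limit point is therefore unique, and
\[
\E\big[\e^{-s\delta N_2};\,N_1\le n_1\big]\to\mathcal L(n_1)\,\frac{\eta}{\eta+s}\qquad\text{for all }s>0 .
\]
The right-hand side is the Laplace--Stieltjes transform of the continuous function $\xi\mapsto\mathcal L(n_1)(1-\e^{-\eta\xi})$. The continuity theorem completes the proof.
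\end{proof}

\section{Final remarks and suggestions for further research}\label{sect:conclusions}

\paragraph{Interpretation.}
Each of the three assertions of the theorem has its own source. The exponential law comes from work conservation, which explains why $\eta$ does not depend on $k_1$ or $k_2$. Independence holds because the weight $\e^{-s\delta N_2}$ varies too slowly to affect the balance equations of $Y$, which have only one summable solution up to scale. The stability of $Q_1$ comes from its spare capacity $\Delta$. The first- and second-order equations of \cite{bw} serve to find the law of $\delta N_2$, and they can be dispensed with once Propositions~\ref{prop:pk} and~\ref{prop:stable} are available.

\paragraph{Two critically loaded queues.}
Assumption \eqref{Delta} was first used in Proposition~\ref{prop:stable}, and it cannot be weakened. If $\Delta=0$, the vacation system has no stationary distribution, since Proposition~\ref{prop:count}(ii) would give $0=\Delta\ge\mu_2k_1\pi(0,K)>0$. By Proposition~\ref{prop:balance} and F2 every limit point is then zero, so $N_1\to\infty$ in probability. Our argument does not identify the joint scaled limit in this case.

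\paragraph{Further research.}
Two features of the model keep the proof short. The first is that switching takes no time, which makes \eqref{pk} exact. With the switch-over times of \cite{bw2}, that identity acquires additional terms. The second is that $r$ has finite support, which fails when there are several stable queues. It would be interesting to see whether a count of unused slots yields equally short proofs in those settings.

\end{document}
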